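\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hy}[lem]{Hypothesis}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem*{rmkA}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Hb}{\overline{H}}

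\title{Blocks in which every irreducible character has\\ either height zero or $p'$-codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qian and Zeng classified the finite groups all of whose irreducible characters have $p'$-degree or $p'$-codegree. We extend their theorem to a single, arbitrary $p$-block: we classify the blocks in which every irreducible character has height zero or $p'$-codegree. More generally, we classify the blocks whose characters of positive height have a common kernel of order divisible by $p$. Every other block has a character of positive height and codegree divisible by $p^2$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. The \emph{codegree} of $\chi\in\Irr(G)$ is the integer
\[
\cod(\chi)=|G:\ker(\chi)|/\chi(1)
\]
(see \cite{QWW07}). Liang and Qian \cite{LQ16} determined the groups in which degree and codegree are always coprime. Qian and Zeng \cite[Theorem A]{QZ24} then treated one prime at a time. They classified the \emph{$\mathcal H_p$-groups}, in which every irreducible character has $p'$-degree or $p'$-codegree. In their cases (1), (2), (5) and (6) a Sylow $p$-subgroup is an abelian T.I. subgroup. In their cases (3), (4) and (7) the group $\bO^{p'}(G)$ is an extension of an $\F_p$-module by one of a few linear groups.

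The hypothesis of that theorem concerns all of $\Irr(G)$. In this paper we impose it on one $p$-block only, with ``height zero'' in place of ``$p'$-degree''. The closest result of this kind that we know is due to Jiang and Zeng \cite{JZ26}, who classify the groups whose principal block has exactly one character of degree divisible by $p$. We make no restriction on the block, the group or the prime.

We need three definitions. First, the \emph{kernel} $\ker(B)$ of a block $B$ is the intersection of the kernels of its irreducible characters. It is a $p'$-group, and factoring it out changes neither heights nor codegrees. So we may assume that $B$ is \emph{faithful}, that is, $\ker(B)=1$.

Second, let $V$ be a normal elementary abelian $p$-subgroup of $G$, and let $b$ be a block of $\bC_G(V)$ covered by $B$, with stabilizer $G_b$. We put
\[
H_B(V)=\bO^{p'}(G_b/\bC_G(V))\le \GL(V).
\]
Up to conjugacy this does not depend on $b$. For the principal block it is $\bO^{p'}(G/\bC_G(V))$.

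Third, for $H\le\GL(V)$ we call the pair $(H,V)$ \emph{special} if it is isomorphic to one of the following.
\begin{description}
\item[(S1)] $V=\F_{q^n}$, where $q>1$ and $n>1$ are powers of $p$, and $H=A\rtimes \mathrm{Gal}(\F_{q^n}/\F_q)$, where $A\le\F_{q^n}^\times$ has order $\frac{q^n-1}{q-1}$.
\item[(S2)] $H=\SL_2(q)$ with $q=p^f\ge 3$, and $V$ is the natural module.
\item[(S3)] $p=3$, $V$ is irreducible, and $(H,|V|)$ is $(\SL_2(5),3^4)$ or $(\SL_2(13),3^6)$.
\end{description}
A special pair is \emph{strictly special} unless it is of type (S1) with $n>p$.

\begin{mainthm}\label{thmA}
Let $B$ be a faithful $p$-block of a finite group $G$, with defect group $D$, and set $V=\bO_p(G)$. Then every $\chi\in\Irr(B)$ has either height zero or $p'$-codegree if and only if one of the following holds.
\begin{description}
\item[(1)] $D$ is abelian.
\item[(2)] $V$ is elementary abelian, $\bC_D(V)=V$, and $(H_B(V),V)$ is strictly special.
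\end{description}
\end{mainthm}

Theorem \ref{thmA} is deduced from two results with weaker hypotheses. Write $\Irr_+(B)$ for the set of characters of positive height in $B$, and put
\[
K(B)=\bigcap_{\chi\in\Irr_+(B)}\ker(\chi).
\]
By the height zero theorem, $\Irr_+(B)$ is nonempty exactly when $D$ is nonabelian. In a nonabelian group the kernels of the nonlinear irreducible characters intersect trivially. The next theorem says exactly when the analogue for blocks fails.

\begin{mainthm}\label{thmB}
Let $B$ be a faithful $p$-block of a finite group $G$, with nonabelian defect group $D$. Then $K(B)>1$ if and only if $G$ has a normal elementary abelian $p$-subgroup $V$ such that $D'=[V,D]$ and $(H_B(V),V)$ is special. In this case $V\in\Syl_p(K(B))$ and $|K(B):V|\le 2$.
\end{mainthm}

\begin{mainthm}\label{thmC}
Let $B$ be a faithful $p$-block with nonabelian defect group $D$. If no character of positive height in $B$ has codegree divisible by $p^2$, then $K(B)>1$. Hence $B$ is as in Theorem \ref{thmB}, and $D$ is metabelian.
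\end{mainthm}

\begin{rmkA}
The following examples delimit these statements.
\begin{itemize}
\item In Theorem \ref{thmA}(2), the group $G/\bC_G(V)$ can be any subgroup $X$ of $\GL(V)$ containing a strictly special $H$. Let $L$ be the permutation module of $X$ on the cosets of $H$ over $\F_r$, with $r\ne p$. Take $G=(V\times L)\rtimes X$, and the block lying over a coordinate character of $L$. This is why the answer is stated in terms of $H_B(V)$.
\item Theorem \ref{thmB} covers more blocks than Theorem \ref{thmA}. For $p=2$, examples are the groups $\mathsf S_4\times \mathsf C_{2^m}$ $(m\ge1)$ and $\F_{16}\rtimes\GaL_1(16)$. The index $|K(B):V|=2$ occurs for $\mathrm{ASL}_2(q)$ with $q$ odd.
\item In Theorem \ref{thmC}, $p^2$ cannot be replaced by $p^3$, as the extraspecial groups of order $p^3$ show. The converse of Theorem \ref{thmC} fails for $\mathsf S_4\times\mathsf C_4$.
\end{itemize}
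\end{rmkA}

\begin{maincor}\label{corD}
Let $G$ be a finite group and $P\in\Syl_p(G)$.
\begin{description}
\item[(1)] Every character in the principal $p$-block has $p'$-degree or $p'$-codegree if and only if $P$ is abelian or $G/\bO_{p'}(G)$ is an $\mathcal H_p$-group.
\item[(2)] Every character in a $p$-block $B$ has $p'$-degree or $p'$-codegree if and only if either $B$ has defect zero, or $B$ has maximal defect and, as a block of $G/\ker(B)$, satisfies {\rm(1)} or {\rm(2)} of Theorem \ref{thmA}.
\end{description}
\end{maincor}

Remark \ref{rmk:QZ} explains how the cases (3), (4) and (7) of \cite{QZ24} are recovered by applying this to all blocks at once.

The proofs depend on the classification of finite simple groups. We use the height zero theorem, two of its relative forms, and the classification of $p$-exceptional linear groups \cite{GLP16}. The passage from character degrees to such linear groups goes back to Gluck and Wolf \cite{GW84}, and is also used in \cite{NT13,QZ24}. In \cite{QZ24}, the It\^o--Michler theorem gives every vector stabilizer a normal Sylow $p$-subgroup, a situation studied in \cite{Zha00,Cas10}. For a general block one only controls the projective degrees of the stabilizers, and that argument is not available. The main new step, Theorem \ref{thm:linear}, shows that a cocycle creates no further examples.

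Section 2 contains auxiliary results. Section 3 proves Theorem \ref{thm:linear}, and Section 4 proves the main results.

\section{Auxiliary results}

Our notation follows \cite{Isa76,Nav98}, and $B_0(G)$ is the principal $p$-block of $G$. Subscripts denote stabilizers, and $U^\sharp=U\setminus\{0\}$. Facts about individual small groups can be found in \cite{Atl85}.

\begin{thm}\label{thm:hz}
Let $B$ be a $p$-block of $G$ with defect group $D$.
\begin{description}
\item[(1)] {\rm\cite{KM13,MNST24,Ruh25}} All characters in $B$ have height zero if and only if $D$ is abelian.
\item[(2)] {\rm\cite{Sam18}} Let $\lambda$ be a faithful linear character of a central $p$-subgroup of $G$. If all characters in $B$ over $\lambda$ have height zero, then $D$ is abelian.
\item[(3)] {\rm\cite{NT13}} Let $Z\unlhd G$ and $\zeta\in\Irr(Z)$. If $p\nmid\chi(1)/\zeta(1)$ for all $\chi\in\Irr(G|\zeta)$, then $G/Z$ has abelian Sylow $p$-subgroups.
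\end{description}
\end{thm}

Statement (2) is a case of the projective height zero conjecture of Malle and Navarro, which Sambale deduced from (1).

\begin{lem}\label{lem:blocks}
Let $B$ be a block of $G$ with defect group $D$, let $N\unlhd G$, and let $B$ cover the block $b$ of $N$.
\begin{description}
\item[(1)] Every $\theta\in\Irr(b)$ lies under some $\chi\in\Irr(B)$. If $\chi$ has height zero, then $\theta$ has height zero and is fixed by a conjugate of $D$.
\item[(2)] There is a block $B_T$ of $T=G_b$ covering $b$ such that induction is a height-preserving bijection $\Irr(B_T)\to\Irr(B)$. Its defect groups are defect groups of $B$.
\item[(3)] Let $b$ be $G$-invariant. Then $D\cap N$ is a defect group of $b$. If $G/N$ is a $p$-group, or if $\bC_G(Q)\le N$ for some subgroup $Q$ of a defect group of $b$, then $B$ is the only block covering $b$, and $DN/N\in\Syl_p(G/N)$.
\item[(4)] A block of $G/N$ contained in $B$ has a defect group inside $DN/N$. If $N$ is a central $p$-subgroup, there is exactly one such block, and $D/N$ is a defect group of it.
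\item[(5)] $\ker(B)=\bO_{p'}(\ker(\chi))$ for every $\chi\in\Irr(B)$.
\item[(6)] If $p^2\nmid |G|/\chi(1)$ for some $\chi\in\Irr(B)$, then $|D|\le p$.
\end{description}
\end{lem}
\begin{proof}
The height of $\theta$ in (1) is given by \cite[Lemma 2.2]{Mur94}. The block of the Clifford correspondent of $\chi$ over $\theta$ induces to $B$, and a comparison of degrees shows that its defect groups are conjugate to $D$. Statement (6) is in \cite{BF59}. For the rest see \cite[6.10, 9.4, 9.6, 9.9, 9.10, 9.14, 9.17, 9.19, 9.20, 9.26]{Nav98}.
\end{proof}

In particular, if $B$ covers $B_0(N)$, for instance if $N$ is in the kernel of a character in $B$, then $D\cap N\in\Syl_p(N)$.

\begin{lem}\label{lem:cod}
Let $\chi\in\Irr(G)$.
\begin{description}
\item[(1)] If $N\unlhd G$ and $\theta\in\Irr(N)$ lies under $\chi$, then $|N|/\theta(1)$ divides $|G|/\chi(1)$, and $\cod(\theta)$ divides $\cod(\chi)$.
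\item[(2)] If $\chi=\tau^G$, then $\cod(\tau)$ divides $\cod(\chi)$.
\item[(3)] A block in which all irreducible characters have $p'$-codegree has defect zero.
\end{description}
\end{lem}
\begin{proof}
Statement (1) holds because $\chi(1)/\theta(1)$ divides $|G:N|$ (see also \cite[Lemma 2.1]{QWW07}), and (2) because $\ker(\chi)\le\ker(\tau)$. In (3) we may assume that the block $B$ is faithful. Let $\chi\in\Irr(B)$. If $\ker(\chi)=1$, then $\chi$ has defect zero. Otherwise take a minimal normal subgroup $M\le\ker(\chi)$ of $G$. Then $p\mid|M|$ and $B$ covers $B_0(M)$. Some $\psi\in\Irr(B)$ has $M\cap\ker(\psi)=1$. By (1), applied in $G/\ker(\psi)$, the constituents of $\psi_M$ have defect zero. This is impossible, as they lie in $B_0(M)$.
\end{proof}

\begin{lem}\label{lem:central}
Let $B$ be a block of $G$ with defect group $D$, let $\chi\in\Irr(B)$, and let $L\unlhd G$ with $L\le\ker(\chi)$. Suppose that $Q=D\cap L$ is central in $D$ and that $p^2\nmid |G:L|/\chi(1)$. Then $|D:Q|\le p$.
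\end{lem}
\begin{proof}
Set $C=\bC_G(Q)$. As $Q\in\Syl_p(L)$, the Frattini argument gives $CL\unlhd G$. Let $\varphi$ be an irreducible constituent of $\chi_C$, lying in the block $c$. By Lemma \ref{lem:cod}(1) in $G/L$, we have $p^2\nmid|C:C\cap L|/\varphi(1)$, and so $p^2\nmid|C:Q|/\varphi(1)$. By Lemma \ref{lem:blocks}(4) and (6), the defect groups of $c$ have order at most $p|Q|$.

The group $Q$ acts trivially on a reduction of $\chi$ modulo $p$. So the block idempotent $e_B$ and its Brauer image $\mathrm{Br}_Q(e_B)$ act on this reduction in the same way, namely as the identity. Thus $(Q,c)$ is a $B$-Brauer pair, and it lies in a maximal one $(D^g,e)$. Now $Q=D^g\cap L\le\bZ(D^g)$, so $D^g\le C$ and $\mathrm{Br}_{D^g}(e_c)\neq0$. Hence $D^g$ lies in a defect group of $c$.
\end{proof}

We turn to linear groups. Let $U$ be a finite $\F_p$-space. Following \cite{GLP16}, a group $H\le\GL(U)$ is \emph{$p$-exceptional} if $p$ divides $|H|$ but no orbit length. We write $H\le\GaL_1$ if $H$ is conjugate to a group of semilinear maps of the field of order $|U|$.

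\begin{lem}\label{lem:special}
Let $(H,V)$ be special.
\begin{description}
\item[(1)] $V$ is irreducible, the dual pair is special of the same type, and $H_v\in\Syl_p(H)$ for all $v\in V^\sharp$.
\item[(2)] For $r\ne p$, the Sylow $r$-subgroups of $H$ are cyclic or generalized quaternion.
\item[(3)] $\bZ(H)$ is a $p'$-group of order at most $2$, and some $\eta\in\Irr(H)$ has $p\mid\eta(1)$ and $\bZ(\eta)=\bZ(H)$.
\item[(4)] If the pair is strictly special, every $\eta\in\Irr(H)$ with $p\mid\eta(1)$ has defect zero. In type {\rm(S1)}, $H$ has an irreducible character of degree $p$.
\end{description}
\end{lem}
\begin{proof}
Types (S2) and (S3) are well known; see \cite[Remark 2.8]{QZ24} for the modules in (S3). In type (S1) we have $|A|\equiv n\pmod{q-1}$, so $\F_{q^n}^\times=A\times\F_q^\times$. Hence every nonzero vector is conjugate to one in $\F_q^\times$, whose stabilizer is the Galois group $P$. As $|A|>q^{n/2}$, the group $A$ lies in no proper subfield, so it is irreducible. The trace form identifies $V$ with its dual. Also $P$ acts faithfully on $A$ and $\bC_A(P)=1$. So $\bZ(H)=1$, and a faithful character of $A$ induces to a faithful irreducible character of $H$ of degree $n$. Finally, a character of $A$ of order $(q^p-1)/(q-1)$ has an orbit of length $p$ and extends to its stabilizer.
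\end{proof}

\begin{lem}[cf.\ {\cite[Lemma 2.7]{GLP16}}]\label{lem:semilinear}
If $H=\bO^{p'}(H)\le\GaL_1$ is $p$-exceptional on $U$, then $(H,U)$ is of type {\rm(S1)}.
\end{lem}
\begin{proof}
Some $P\in\Syl_p(H)$ fixes the vector $1$, so $P=\mathrm{Gal}(\F_{q^n}/\F_q)$ with $n=|P|$ and $|U|=q^n$. Put $A=H\cap\F_{q^n}^\times$. As $H/A$ is cyclic and $H=\bO^{p'}(H)$, we have $H=AP$ and $A=[A,P]$. So $|A|$ divides $(q^n-1)/(q-1)$. Every vector is fixed by a conjugate of $P$, so $A\,\F_q^\times=\F_{q^n}^\times$, and equality follows.
\end{proof}

\begin{lem}\label{lem:transitive}
Let $J\le\GL(U)$ be transitive on $U^\sharp$, with nontrivial abelian Sylow $p$-subgroups. Then $J\le\GaL_1$, or $(\bO^{p'}(J),U)$ is of type {\rm(S2)} or {\rm(S3)}, or $|U|=3^4$ and $\bO^{3'}(J)=2^{1+4}_-.\Alt_5$.
\end{lem}
\begin{proof}
We go through Hering's list \cite[Appendix 1]{Lie87}. If $|U|=p^2$, then $J\ge\SL_2(p)$, because $J$ is irreducible and $p\mid|J|$. The groups $\SL_a(q)$ $(a\ge3)$, $\mathrm{Sp}_{2a}(q)$ $(a\ge2)$ and $G_2(q)'$, and for $p=2$ the groups $\Alt_6$ and $\Alt_7$, have nonabelian Sylow $p$-subgroups. If $\SL_2(q)\le J\le\GaL_2(q)$, then a Sylow $p$-subgroup centralizes a root subgroup and so lies in $\GL_2(q)$. Hence $\bO^{p'}(J)=\SL_2(q)$. Apart from $J\le\GaL_1$, there remain three cases, all with $p=3$. Either $J$ normalizes $\SL_2(5)$ or $\SL_2(13)$, and this subgroup is $\bO^{3'}(J)$; or $|U|=3^4$ and $J/2^{1+4}_-$ is a subgroup of $\mathsf S_5$ of order divisible by $15$.
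\end{proof}

The next statement is \cite[Theorems 1--3]{GLP16}, with the groups that have nonabelian Sylow $p$-subgroups left out.

\begin{thm}\label{thm:GLP}
Let $H=\bO^{p'}(H)\le\GL(U)$ be irreducible and $p$-exceptional, with abelian Sylow $p$-subgroups. Then one of the following holds.
\begin{description}
\item[(1)] $H$ is transitive on $U^\sharp$, or $H\le\GaL_1$, or $(H,|U|)=(\SL_2(5),3^4)$.
\item[(2)] $|U|=3^5$, and $H=\PSL_2(11)$ or $M_{11}$, with a vector stabilizer $\Alt_5$ or $\Alt_6$, respectively.
\item[(3)] $H$ permutes the summands of a decomposition $U=U_1\oplus\dots\oplus U_n$, the stabilizer of $U_1$ is transitive on $U_1^\sharp$, and the group $\Hb\le\mathsf S_n$ induced on the summands is one of the following.
\begin{description}
\item[(3a)] $p=2$, $n\in\{3,5\}$, and $\Hb$ is dihedral of order $2n$.
\item[(3b)] $p>2$, $\Hb=\Alt_n$ with $8\le n<p^2$ and $n\equiv-1\pmod p$; or $p=3$, $n=8$, $\Hb=\mathrm{AGL}_3(2)$.
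\item[(3c)] $p=3$, and $(n,\Hb)$ is $(5,\Alt_5)$ or $(8,\mathrm{A}\GaL_1(8))$.
\end{description}
\end{description}
\end{thm}

The last two lemmas of this section concern simple groups.

\begin{lem}[{\cite[Lemma 2.3]{QS04}}]\label{lem:QS}
An almost simple group $X$ with socle $S$ has nonabelian Sylow $p$-subgroups whenever $p$ divides both $|S|$ and $|X:S|$.
\end{lem}

\begin{lem}\label{lem:simple}
Let $M=S_1\times\dots\times S_t\unlhd G$, where the $S_i$ are nonabelian simple groups with nontrivial abelian Sylow $p$-subgroups. If all $G$-orbits on $\Irr(B_0(M))$ have $p'$-length, then $p\nmid|G:M\bC_G(M)|$.
\end{lem}
\begin{proof}
For a $p$-element $1\ne x\in S_i$, block orthogonality gives $\sum_{\theta\in\Irr(B_0(S_i))}\theta(1)\theta(x)=0$. If all nontrivial $\theta$ had the same degree $d>1$, then $1/d$ would be an algebraic integer. So $B_0(S_i)$ has at least two degrees greater than $1$.

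Suppose that a $p$-element of $G$ moves a factor. Then a power of it has an orbit $\Gamma=\{S_1,\dots,S_p\}$, say. Choose $\theta\in\Irr(B_0(M))$ with a component of degree $d_1>1$ on $S_1$, components of one degree $d_2\notin\{1,d_1\}$ on $S_2,\dots,S_p$, and trivial components elsewhere. Then $G_\theta\le G_\Gamma\cap\bN_G(S_1)$, which has index $p$ in $G_\Gamma$, a contradiction. So $\bigcap_i\bN_G(S_i)$ is normal of $p'$-index, and it suffices to treat the case where $G$ is almost simple with socle $M=S$.

\emph{Claim.} The group induced by $\Out(S)$ on $\Irr(B_0(S))$ has a normal Sylow $p$-subgroup.

If $p=2$, then $\Out(S)$ is abelian by Walter's classification \cite{Wal69}. Let $p>2$. We may assume that $S$ is of Lie type, since otherwise $\Out(S)$ is a $2$-group. We use \cite[Theorem 2.5.12]{GLS98}. The group $O=\mathrm{Outdiag}(S)$ is abelian and $\Out(S)/O$ has a normal Sylow $p$-subgroup. So we may assume that some $p$-element acts nontrivially on $\bO_{p'}(O)$. If $O$ is not cyclic, then $p=3$ and $S=D_{2k}(q)$ with $k\ge2$. This group involves $G_2(q)$ and has nonabelian Sylow $3$-subgroups. Hence $O$ is cyclic and $|O|$ has a prime divisor $\ell\equiv1\pmod p$. Then $\ell\ge7$, so $S=\PSL_n^\epsilon(q)$ with $n\ge\ell>p$.

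Since $S$ contains $\SL_p^\epsilon(q)$ and has abelian Sylow $p$-subgroups, $p\nmid q(q-\epsilon)$. Thus $O$ is a $p'$-group, and a Sylow $p$-subgroup of $\GL_n^\epsilon(q)$ is abelian and semisimple. It therefore lies in a rational maximal torus, and the finite group of this torus supplements $\SL_n^\epsilon(q)$. So $\mathrm{PGL}_n^\epsilon(q)$ is the product of $S$ and the centralizer of a Sylow $p$-subgroup. By Alperin's theorem on isomorphic blocks \cite{Alp76}, every character in $B_0(S)$ extends to $\mathrm{PGL}_n^\epsilon(q)$. Hence $O$ acts trivially, and the claim follows.

By the claim and the hypothesis, all $p$-elements of $G$ act trivially on $\Irr(B_0(S))$. Suppose that $S<X\le G$ with $|X:S|=p$. Then each character in $B_0(X)$ restricts irreducibly to $S$. By Theorem \ref{thm:hz}(1), these characters have $p'$-degree and $X$ has abelian Sylow $p$-subgroups. This contradicts Lemma \ref{lem:QS}.
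\end{proof}

\section{Basic results on good groups}

Let $\alpha\in H^2(H,\mathbb C^\times)$. We realize $\alpha$ by a central extension $\widehat H$ of $H$ and a faithful character $\zeta$ of its cyclic kernel $Z$, with $|Z|$ the order of $\alpha$. For $Y\le H$ with preimage $\widehat Y$, put $\Irr_\alpha(Y)=\Irr(\widehat Y|\zeta)$. The squares of the degrees of these characters add up to $|Y|$. We call $Y$ \emph{$\alpha$-good} if all these degrees are prime to $p$. A group is \emph{bad} if it is not $\gamma$-good for any of its cohomology classes $\gamma$.

The following facts will be used without further mention. Let $W\unlhd Y\le H$.
\begin{itemize}
\item If $Y$ is $\alpha$-good, then so is $W$. The converse holds if $p\nmid|Y:W|$.
\item If $Y$ is $\alpha$-good and $\theta\in\Irr_\alpha(W)$, then $p\nmid|Y:Y_\theta|$, and $Y_\theta/W$ is good for the class attached to $\theta$.
\item If $Y$ is $\alpha$-good and $\alpha$ is trivial on $Y$, then $Y$ has a normal Sylow $p$-subgroup (It\^o--Michler). A group whose Sylow subgroups are cyclic or generalized quaternion has trivial Schur multiplier.
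\item For $p=3$, the groups $\SL_2(3)$, $7{:}3$, $\mathrm A\GaL_1(8)$, $\Alt_5$ and $\GL_3(2)$ are bad. All five have an irreducible character of degree $3$. The first three have trivial multiplier. The last two have multiplier of order $2$, and their double covers have a faithful irreducible character of degree $6$.
\end{itemize}

\begin{hy}\label{hy:lin}
$U$ is a finite $\F_p$-space, $H\le\GL(U)$ is $p$-exceptional, $\alpha\in H^2(H,\mathbb C^\times)$, and $H_u$ is $\alpha$-good for all $u\in U^\sharp$.
\end{hy}

This hypothesis passes to normal subgroups of order divisible by $p$.

\begin{thm}\label{thm:linear}
Under Hypothesis \ref{hy:lin}, the pair $(\bO^{p'}(H),U)$ is special.
\end{thm}

We first reduce to the irreducible case.

\begin{lem}\label{lem:irr}
Under Hypothesis \ref{hy:lin}, $H$ has abelian Sylow $p$-subgroups and $\bO^{p'}(H)$ is irreducible on $U$.
\end{lem}
\begin{proof}
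The first assertion is Theorem \ref{thm:hz}(3), applied to some $\widehat{H_u}$. For the second, assume that $H=\bO^{p'}(H)$. We make the following observation.

$(*)$ Let $X\le H$ stabilize a subspace $U_0$. If $X_w$ is $\alpha$-good and of $p'$-index in $X$ for all $w\in U_0$, including $w=0$, then the $p$-elements of $X$ act trivially on $U_0$.

Indeed, the irreducible characters of $\Irr(U_0)\rtimes\widehat X$ over $\zeta$ have the degrees $|X:X_w|\psi(1)$ with $\psi\in\Irr_\alpha(X_w)$. So $\Irr(U_0)\rtimes X$ has abelian Sylow $p$-subgroups by Theorem \ref{thm:hz}(3).

Now let $0<U_0<U$ be a submodule, let $u\in U\setminus U_0$, and let $X$ be the stabilizer of $u+U_0$. The $X$-orbit of $u$ has $p'$-length. Replacing $u$ by the average of this orbit, we get $X=H_u$ and $X_w=H_{u+w}$ for all $w\in U_0$. By $(*)$, a Sylow $p$-subgroup of $H$ acts trivially on $U_0$, and so does $H$. Then $H$ is itself the stabilizer of a nonzero vector, hence $\alpha$-good. Applying $(*)$ to $H$ and $U$ gives $H=1$, a contradiction.
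\end{proof}

In the next three lemmas we assume Hypothesis \ref{hy:lin}, that $H=\bO^{p'}(H)$, and that we are in case (3) of Theorem \ref{thm:GLP}. Let $\Omega=\{1,\dots,n\}$, let $W$ be the kernel of $H\to\Hb$, and let $J$ be the group induced on $U_1$ by $H_{\{1\}}$. For $\Delta\subseteq\Omega$, let $F_\Delta$ be the set of vectors whose support is exactly $\Delta$. Since $W$ is normal and reducible, Lemma \ref{lem:irr} shows that \emph{$W$ is a $p'$-group}.

\begin{lem}\label{lem:3a}
In case {\rm(3a)} we have $H\le\GaL_1$.
\end{lem}
\begin{proof}
Here $H=L\rtimes\langle x\rangle$, where $x$ is an involution, $|L|$ is odd and $L=[L,x]$. Also $|Z|$ is odd. We claim that the number of involutions fixing a given $u\in U^\sharp$ is $1$ modulo $8$. We may assume that $x$ fixes $u$. Then $x$ fixes every member of $\Irr_\alpha(L_u)$, so the Glauberman correspondence is a bijection from $\Irr_\alpha(L_u)$ onto $\Irr_\alpha(\bC_{L_u}(x))$. Summing the squares of the degrees, which are odd, gives $|L_u|\equiv|\bC_{L_u}(x)|\pmod 8$. This proves the claim.

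Number the summands so that $x$ fixes $U_n$ and interchanges $U_1$ and $U_2$. Put
\[
s=|U_1|-1,\qquad t=|\bC_{U_n}(x)|-1,\qquad c=|W:\bC_W(x)|.
\]
The stabilizer of $\{n\}$, and also of $\{1,2\}$, is $W\langle x\rangle$. This group has $c$ involutions, and $H$ has $nc$. Count the pairs $(y,u)$, where $y$ is an involution fixing $u$, for $u$ in $F_{\{n\}}$, $F_{\{1,2\}}$ and $F_\Omega$ in turn. We get
\[
ct\equiv s,\qquad cs\equiv s^2,\qquad nct\,s^{(n-1)/2}\equiv s^n\pmod 8.
\]
Hence $c\equiv s$, $t\equiv1$ and $ns^{(n-1)/2}\equiv1$. This excludes $n=5$, and for $n=3$ it gives $s\equiv3$. As $s+1$ is a power of $2$, we obtain $s=3$ and $t=1$. Thus $W\le\mathsf C_3^3$, and $c\le 9$ because $x$ interchanges two of the factors. So $c=3$, and $L$ is a $3$-group with $|L:\bC_L(x)|=9$. Also $|\bC_U(x)|=8$.

Suppose that $L$ is not cyclic. As $x$ inverts $L/\Phi(L)$, this quotient has order $9$ and $x$ centralizes $\Phi(L)$. So $\Phi(L)\le\bZ(H)$. But $\bZ(H)$ acts semiregularly on the seven vectors of $\bC_U(x)^\sharp$, so $\Phi(L)=1$. Now every subgroup of $L\cong \mathsf C_3^2$ is normal in $H$, and one of order $3$ has nonzero fixed vectors. This contradicts irreducibility. So $L\cong\mathsf C_9$. This group is irreducible on $U\cong\F_2^6$, whence $H\le\GaL_1$.
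\end{proof}

\begin{lem}\label{lem:3b}
Case {\rm(3b)} does not occur.
\end{lem}
\begin{proof}
The point stabilizer $\Hb_{\{1\}}$ is the simple group $\Alt_{n-1}$ or $\GL_3(2)$. If $p\mid|J|$, then it is a composition factor of $J$ of order divisible by $p$, contrary to Lemma \ref{lem:transitive}. So $J$ is a $p'$-group.

Let $1\le|\Delta|\le p-1$ and $u\in F_\Delta$. The $p$-elements of $H_\Delta$ fix each $i\in\Delta$ and act trivially on $U_i$. So $\bO^{p'}(H_\Delta)\le H_u\le H_\Delta$, and $H_\Delta$ is $\alpha$-good. Fix $\theta\in\Irr_\alpha(W)$, let $S=H_\theta/W\le\Hb$, and let $\gamma$ be the class on $S$ attached to $\theta$. Then, for all such $\Delta$, the group $S_\Delta$ is $\gamma$-good and contains a Sylow $p$-subgroup of $\Hb$.

A Sylow $p$-subgroup of $\Hb$ has exactly $p-1$ fixed points. So every $(p-1)$-subset of $\Omega$ is the fixed point set of a Sylow $p$-subgroup of $S$. By Sylow's theorem $S$ is $(p-1)$-homogeneous, and hence primitive.

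If $\Hb=\mathrm{AGL}_3(2)$, then $21$ divides $|S_{\{1\}}|$. So $S_{\{1\}}$ is $7{:}3$ or $\GL_3(2)$, and these are bad.

Let $\Hb=\Alt_n$. As $S$ contains a $p$-cycle and $p\le n-3$, Jordan's theorem gives $S=\Alt_n$, so $\gamma^2=1$. Put $m=7$ if $p=3$, and $m=n-p+3$ if $p\ge5$. For $|\Delta|=n-m$ we have $\Alt_m\unlhd S_\Delta$, so $\Alt_m$ is $\gamma$-good. Then $\gamma$ is nontrivial on $\Alt_m$, and all faithful irreducible characters of $2.\Alt_m$ have $p'$-degree. But $2.\Alt_7$ has one of degree $36$. For $p\ge5$, the spin characters labelled by $(m-1,1)$ have degree $m-2$ times a power of $2$ (see \cite[Theorem 10.7]{HH92}), and $p\mid m-2$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:3c}
Case {\rm(3c)} does not occur.
\end{lem}
\begin{proof}
Let $P\in\Syl_3(H)$, so that $|P|=3$. It fixes two points of $\Omega$, say $1$ and $2$. Put $\Delta=\Omega\setminus\{1,2\}$. As $|\Hb_\Delta|=6$, the group $WP$ has index $2$ in $H_\Delta$. Hence
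\begin{equation}\label{eq:good}
(WP)_u \text{ is $\alpha$-good of order divisible by $3$, for all } u\in F_\Delta\cup F_{\{1,2\}}.
\end{equation}

\emph{Step 1. $3$ divides $|J|$.}

Suppose not. Write $v\in F_\Omega$ as $v=u+u'$ with $u\in F_\Delta$ and $u'\in F_{\{1,2\}}$. All $3$-elements of $WP$ fix $u'$, so $\bO^{3'}((WP)_u)\le(WP)_v\le(WP)_u$. By \eqref{eq:good}, $(WP)_v$ is $\alpha$-good of order divisible by $3$. This holds for every $P\in\Syl_3(H)$, and $\Hb$ is generated by its subgroups of order $3$. So $H_v/W_v\cong\Hb$, and $H_v$ fixes every member of $\Irr_\alpha(W_v)$. This is impossible because $\Hb$ is bad.

\emph{Step 2. $\Hb=\Alt_5$, $|U_1|=9$ and $\bO^{3'}(J)=\SL_2(3)$.}

By Step 1, $P$ acts nontrivially on $U_1$ and on $U_2$. The group $J$ is $3$-solvable, so by Lemma \ref{lem:transitive} either $J\le\GaL_1$, or $|U_1|=9$ and $\bO^{3'}(J)=\SL_2(3)$. Choose $u\in U_2^\sharp$ fixed by $P$, and put
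\[
X=W_uP,\qquad Y=\bO^{3'}(X),\qquad E=\bC_Y(U_1).
\]
For $w\in U_1^\sharp$ we have $X_w=(WP)_{u+w}$. By \eqref{eq:good}, $Y_w$ is $\alpha$-good and $Y/E$ is $3$-exceptional on $U_1$. So, by Lemma \ref{lem:semilinear}, either $Y/E$ is of type (S1) and of order $3(q^2+q+1)$ for a power $q\geq 3$ of $3$, or $Y/E=\SL_2(3)$. In both cases $Y_w=EP$ for $w\in\bC_{U_1}(P)^\sharp$. Hence $P$, and therefore $Y$, fixes every member of $\Irr_\alpha(E)$. These characters extend to $\widehat Y$, since $Y/E$ has trivial multiplier.

For $R\le H$ let $\mu(R)=|R|^{-1}\sum\chi(1)^2$, the sum running over the $\chi\in\Irr_\alpha(R)$ of $3'$-degree. Since $Y$ is normal of $3'$-index in $X$, we have $\mu(X)=\mu(Y)$. By Gallagher's theorem,
\[
\mu(X)=\frac1{q^2+q+1}\le\frac1{13}\qquad\text{or}\qquad \mu(X)=\frac58,
\]
respectively.

On the other hand, give $\theta\in\Irr_\alpha(W_u)$ the weight $\theta(1)^2/|W_u|$. The total weight is $1$, and the $P$-invariant characters have weight $\mu(X)$. The group $H_u/W_u$ embeds in $\Hb_{\{2\}}$ and permutes these characters. Every stabilizer in this action has order divisible by $3$ and is not bad. If $\Hb_{\{2\}}=7{:}3$, then the stabilizers have order exactly $3$, so $\mu(X)\in\{1,1/7\}$. This is a contradiction. So $\Hb=\Alt_5$ and $\Hb_{\{2\}}=\Alt_4$, which has four subgroups of order $3$. Thus $\mu(X)\ge1/4$, and $Y/E=\SL_2(3)$.

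\emph{Step 3. The final contradiction.}

By Step 2, $W$ induces a subgroup of $\mathsf Q_8$ on each summand, and so acts there without nonzero fixed vectors. Let $v\in F_\Delta$ be fixed by $P$. Then $W_v$ embeds in $\mathsf Q_8\times\mathsf Q_8$ through its action on $U_1\oplus U_2$. Put $M=[W_v,P]$. The group $MP=\bO^{3'}(W_vP)$ is $\alpha$-good by \eqref{eq:good}.

Suppose that $M$ acts nontrivially on $U_1$, say. Then $MP$ induces $\SL_2(3)$ on $U_1$. The kernel $M_0$ embeds in the other $\mathsf Q_8$ as a $P$-invariant subgroup, so it is $1$, $\mathsf C_2$ or $\mathsf Q_8$. Hence $\Irr_\alpha(M_0)$ has at most two members, or else has a unique member of degree $2$. As $MP$ is generated by $3$-elements, it fixes some member. This is impossible because $\SL_2(3)$ is bad.

So $M=1$, and each vector of $F_\Delta$ is fixed by exactly one Sylow $3$-subgroup of $WP$. Since $P$ fixes $8$ of the $8^3$ vectors of $F_\Delta$, the group $WP$ has $64$ Sylow $3$-subgroups, and $H$ has $640$. Each of them fixes $9\cdot3\cdot3-1=80$ nonzero vectors. But $640\cdot80<3^{10}-1$, so $H$ is not $3$-exceptional.
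\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We may assume that $H=\bO^{p'}(H)$. By Lemma \ref{lem:irr}, Theorem \ref{thm:GLP} applies. In case (2), $\Alt_5$ is bad, and $\alpha=1$ for $M_{11}$, so that $\Alt_6$ is not $\alpha$-good. By Lemmas \ref{lem:3a}--\ref{lem:3c} we are therefore in case (1). By Lemmas \ref{lem:semilinear} and \ref{lem:transitive}, it remains to exclude $H=R.\Alt_5$ with $R=2^{1+4}_-$ and $|U|=3^4$.

The group $R$ preserves a symplectic form that is unique up to scalars. As $H=\bO^{3'}(H)$, we get $H\le\mathrm{Sp}_4(3)$. A vector stabilizer in $\mathrm{Sp}_4(3)$ is $3^{1+2}{:}\SL_2(3)$. So for $u\ne0$ a Sylow $2$-subgroup of $H_u$ embeds in $\mathsf Q_8$, and $H_u$ has trivial multiplier. Thus $H_u$ has a normal Sylow $3$-subgroup $P$, of order $3$. Counting vectors gives $80=|\Syl_3(H)|\,(|\bC_U(P)|-1)$. But $|\bC_U(P)|\ge9$ and $|\Syl_3(H)|=10\,|R:\bC_R(P)|>10$, a contradiction.
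\end{proof}

\section{Main results}

We study the minimal normal subgroups of $G$ inside $K(B)$, first the nonabelian and then the abelian ones. Note that, in the notation of Lemma \ref{lem:blocks}(2), $K(B)$ is the core of $K(B_T)$ in $G$.

\subsection{Nonabelian normal subgroups}

\begin{prop}\label{prop:nonab}
Let $B$ be a block of $G$ with nonabelian defect group $D$. Let $1<M\unlhd G$ be a direct product of nonabelian simple groups of order divisible by $p$. Then $M\not\le K(B)$.
\end{prop}
\begin{proof}
Suppose that $M\le K(B)$. As $\Irr_+(B)\neq\emptyset$, the block $B$ covers $B_0(M)$. Each nontrivial $\theta\in\Irr(B_0(M))$ lies under a character of $B$, which must have height zero. So $p\nmid\theta(1)$ by Lemma \ref{lem:blocks}(1), and $Q=D\cap M\in\Syl_p(M)$ is abelian.

Put $Y=M\bC_G(Q)$, which is normal in $G$ by the Frattini argument. By Lemma \ref{lem:blocks}(2) we may assume that $B$ covers a $G$-invariant block of $Y$. Then $DY/Y\in\Syl_p(G/Y)$ by Lemma \ref{lem:blocks}(3). A $p$-element of $\bC_G(Q)$ normalizes each simple factor of $M$, and by Lemma \ref{lem:QS} it induces an inner automorphism on it. So $p\nmid|Y:N|$, where $N=M\times\bC_G(M)$, and hence $p\nmid|G:DN|$.

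By Lemma \ref{lem:blocks}(1), every $\theta\in\Irr(B_0(M))$ is fixed by a conjugate of $DN$. Lemma \ref{lem:simple} now gives $p\nmid|G:N|$. Let $\chi\in\Irr_+(B)$ lie over $1_M\times\varphi\in\Irr(N)$. For $1_M\ne\theta\in\Irr(B_0(M))$, the character $\theta\times\varphi$ lies in the same block of $N$, and so under some $\chi_1\in\Irr(B)$. Then $\chi_1(1)_p=\varphi(1)_p=\chi(1)_p$. So $\chi_1\in\Irr_+(B)$, although $M\not\le\ker(\chi_1)$.
\end{proof}

\subsection{Abelian normal subgroups}

The following notation is in force throughout this subsection.

\begin{hy}\label{hy:ab}
$V>1$ is a normal elementary abelian $p$-subgroup of $G$, and $C=\bC_G(V)$. The block $B$ covers the block $b$ of $C$, and $T=G_b$. We write $H=N/C=\bO^{p'}(T/C)$. The defect group $D$ of $B$ is chosen to be one of $B_T$, and $p^a=|C:C\cap D|_p$.
\end{hy}

Let $C\le X\le T$. By Lemma \ref{lem:blocks}(3), a unique block $B_X$ of $X$ covers $b$, and its defect groups $D_X$ satisfy $|X:D_X|_p=p^a$. So $\psi(1)_p\ge p^a$ for all $\psi\in\Irr(B_X)$, with equality exactly in height zero. Also $DC/C\in\Syl_p(H)$. All the blocks $B_X$ have the same block idempotent as $b$. Hence $D$ is a defect group of $B_X$ whenever $D\le X$.

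Let $\bar b$ be the unique block of $C/V$ contained in $b$. It has defect group $(C\cap D)/V$.

\begin{lem}\label{lem:CD}
Let $D'\le V_0\le V$. Then every $\psi\in\Irr(B_{CD})$ with $V_0\le\ker(\psi)$ has $\psi(1)_p=p^a$. Moreover, every $\theta\in\Irr(\bar b)$ is $N$-invariant, extends to $CD$, and has $\theta(1)_p=p^a$.
\end{lem}
\begin{proof}
The subgroup $V_0$ is normal in $CD$ and central in $C$. So $b$ contains a unique block of $C/V_0$, which is $D$-invariant and has defect group $(C\cap D)/V_0$. The block of $CD/V_0$ containing $\psi$ covers it. By Lemma \ref{lem:blocks}(3) and (4), this block has the abelian defect group $D/V_0$. Hence $\psi(1)_p=p^a$.

Now let $\psi\in\Irr(CD|\theta)$. Then $\psi(1)_p=p^a\le\theta(1)_p$, so $\psi_C=\theta$. Thus $D$ acts trivially on $\Irr(\bar b)$. Since $T$ acts on this set, so does $N$, the normal closure of $CD$ in $T$.
\end{proof}

\begin{prop}\label{prop:ab}
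If $D$ is nonabelian and $V\le K(B)$, then $D'=[V,D]$ and $(H,V)$ is special.
\end{prop}
\begin{proof}
Let $1_V\ne\lambda\in\Irr(V)$ and $X=T_\lambda$. Each $\psi\in\Irr(B_X)$ over $\lambda$ induces to an irreducible character in $B_T$ whose kernel does not contain $V$. So $|T:X|_p\,\psi(1)_p=p^a$. Such $\psi$ exist, and we conclude that $p\nmid|T:X|$ and $\psi(1)_p=p^a$.

Let $\beta$ be any block of $X/\ker(\lambda)$ contained in $B_X$. It has characters over $\lambda$, and their degrees have the least possible $p$-part $p^a$. So they have height zero in $\beta$, and $D_X/\ker(\lambda)$ is a defect group of $\beta$ by Lemma \ref{lem:blocks}(4). As $V/\ker(\lambda)$ is central in $X/\ker(\lambda)$, Theorem \ref{thm:hz}(2) and (1) yield
\begin{equation}\label{eq:lambda}
D_X'\le\ker(\lambda),\qquad\text{and}\qquad \varphi(1)_p=p^a\ \text{ for all }\varphi\in\Irr(B_X)\text{ with }V\le\ker(\varphi).
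\end{equation}

If $\lambda$ is $D$-invariant, we may take $D_X=D$. Nontrivial $D$-invariant characters of $V$ exist, and their kernels intersect in $[V,D]$. So $D'=[V,D]$. In particular $D\not\le C$, and $p$ divides $|H|$.

Fix $\theta\in\Irr(\bar b)$. By Lemma \ref{lem:CD} it is $N$-invariant, so it defines a class $\alpha\in H^2(H,\mathbb C^\times)$. Let $\lambda\ne1_V$. Every member of $\Irr(N_\lambda|\theta)$ lies under a member of $\Irr(T_\lambda|\theta)$. By \eqref{eq:lambda}, its degree has $p$-part $p^a=\theta(1)_p$. Thus $H_\lambda$ is $\alpha$-good. Also $p\nmid|H:H_\lambda|$, because $N\unlhd T$. By Theorem \ref{thm:linear} the pair $(H,\Irr(V))$ is special, and hence so is $(H,V)$.
\end{proof}

\begin{prop}\label{prop:conv}
Suppose that $D'=[V,D]$ and that $(H,V)$ is special.
\begin{description}
\item[(1)] $V\le K(B)$.
\item[(2)] Every $\theta\in\Irr(\bar b)$ has an extension $\hat\theta\in\Irr(N)$. If $\eta\in\Irr(H)$ and $p\mid\eta(1)$, then $\tau^G\in\Irr_+(B)$ for every $\tau\in\Irr(T|\hat\theta\eta)$.
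\item[(3)] If $B$ is faithful, then $V\in\Syl_p(K(B))$ and $|K(B):V|\le2$.
\end{description}
\end{prop}
\begin{proof}
(1) Let $\tau\in\Irr(B_T)$ with $V\not\le\ker(\tau)$, and let $\psi\in\Irr(N)$ lie under $\tau$. By Lemma \ref{lem:special}(1), $\psi$ lies over some $\lambda\in\Irr(V)$ with $N_\lambda=CD$. Then $D'=[V,D]\le\ker(\lambda)$. By Lemma \ref{lem:CD}, the degree of the Clifford correspondent of $\psi$ has $p$-part $p^a$. As $p\nmid|T:CD|$ and $N\unlhd T$, we get $\tau(1)_p=p^a$. So $V\le K(B_T)$, and $V\le K(B)$.

(2) By Lemmas \ref{lem:CD} and \ref{lem:special}(2), $\theta$ extends to the preimage of a Sylow $r$-subgroup of $H$ for each prime $r$. So it extends to $N$ by \cite[Corollary 11.31]{Isa76}. Each $\tau$ as in the statement lies in $B_T$ and has $\tau(1)_p>p^a$.

(3) Put $K=K(B)$, and take $\eta$ as in Lemma \ref{lem:special}(3). By (2), $K$ lies in the kernel of $(\hat\theta\eta)^G$, and so in $\ker(\hat\theta\eta)\le N$, for every $\theta\in\Irr(\bar b)$. Hence $KC/C\le\bZ(\eta)=\bZ(H)$, and $(K\cap C)/V$ lies in the $p'$-group $\ker(\bar b)$. So $K\cap C=V\times\bO_{p'}(K\cap C)$, and the last factor is trivial by Lemma \ref{lem:blocks}(5). Therefore $K/V$ embeds in $\bZ(H)$.
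\end{proof}

\begin{lem}\label{lem:derived}
If $C\cap D=V$ and $(H,V)$ is special, then $D'=[V,D]$.
\end{lem}
\begin{proof}
The group $P=D/V$ is isomorphic to a Sylow $p$-subgroup of $H$, so it is abelian. Also $V/[V,D]$ is central in $D/[V,D]$. We are done if $P$ is cyclic, so assume that $H=\SL_2(q)$.

Let $q$ be odd, and let $z\in N$ map to $-1\in H$. Then $D^z$ is a defect group of $B_{CD}$. Multiplying $z$ by an element of $C$, we may assume that $D^z=D$. Now $z$ centralizes $D/V$, so it fixes every commutator of $D$ modulo $[V,D]$. But $z$ inverts $V$. Hence $D'\le[V,D]$.

Let $q$ be even. The $\F_qP$-module $V$ is a nonsplit extension of the trivial modules $[V,P]$ and $V/[V,P]$, with class $0\ne\xi\in H^1(P,\F_q)$. The connecting map $H^2(P,V/[V,P])\to H^3(P,[V,P])$ is multiplication by $\xi$. It is injective, because $H^*(P,\F_q)$ is a polynomial ring. So the map $H^2(P,V)\to H^2(P,V/[V,P])$ is zero. Thus $D/[V,D]\cong V/[V,D]\times P$ is abelian.
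\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $K(B)>1$, and let $V\le K(B)$ be a minimal normal subgroup of $G$. By Lemma \ref{lem:blocks}(5), $p$ divides $|V|$. By Proposition \ref{prop:nonab}, $V$ is an elementary abelian $p$-group, and Proposition \ref{prop:ab} applies. The converse and the last assertion are in Proposition \ref{prop:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\mathcal L$ be the set of normal subgroups $L$ of $G$ such that $B$ covers $B_0(L)$ and $D\cap L\not\le\bZ(D)$. Take $\chi\in\Irr_+(B)$. If $D\cap\ker(\chi)$ were central in $D$, it would have index at most $p$ by Lemma \ref{lem:central}, and $D$ would be abelian. So $\ker(\chi)\in\mathcal L$. Let $L$ be a minimal member of $\mathcal L$, and let $Q=D\cap L\in\Syl_p(L)$.

We claim that $[Q,D]\le\ker(\psi)$ for every $\psi\in\Irr_+(B)$. Put $L_0=L\cap\ker(\psi)$. We may assume that $L_0<L$. Then $Q_0=Q\cap L_0$ is central in $D$, by minimality. Let $\theta\in\Irr(B_0(L))$ lie under $\psi$. By Lemma \ref{lem:cod}(1) in $G/\ker(\psi)$, the number $|L:L_0|/\theta(1)$ divides $\cod(\psi)$, so it is not divisible by $p^2$. Lemma \ref{lem:central}, applied to $B_0(L)$, gives $|Q:Q_0|\le p$. Hence $[Q,D]\le Q_0$, as claimed.

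Thus $1<[Q,D]\le K(B)$. By Theorem \ref{thmB}, $D'$ lies in an abelian subgroup $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $D$ is nonabelian and that all members of $\Irr_+(B)$ have $p'$-codegree. By Lemma \ref{lem:cod}(1), $\bO_p(G)\le K(B)$. By Theorem \ref{thmC}, $K(B)>1$. So $V=\bO_p(G)$ is the subgroup given by Theorem \ref{thmB}, and we use the notation of Hypothesis \ref{hy:ab}.

Let $\theta\in\Irr(\bar b)$, and let $\eta\in\Irr(H)$ with $p\mid\eta(1)$. By Proposition \ref{prop:conv}(2) and Lemma \ref{lem:cod}, both $\hat\theta\eta$ and $\theta$ have $p'$-codegree. So $\bar b$ has defect zero by Lemma \ref{lem:cod}(3), which says that $\bC_D(V)=V$.

Suppose that $(H,V)$ is of type (S1) with $n>p$. Choose $\eta$ of degree $p$, and put $R=\ker(\hat\theta\eta)$. We have $|N|_p=p^a|V|n$, and $\hat\theta\eta$ has $p'$-codegree, so $|R|_p=|V|n/p$. But $R\cap C=\ker(\theta)$ has order with $p$-part $|V|$. Hence $p$ divides $|RC/C|$. Let $\nu$ be a linear character of $H$ with kernel $A$. Then $\nu_R$ is nontrivial, has $p$-power order, and lies under $\hat\theta\eta\nu$. So $p$ divides $\cod(\hat\theta\eta\nu)$. This contradicts the previous paragraph, applied to $\eta\nu$. Thus (2) holds.

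Conversely, if (1) holds, then $\Irr_+(B)=\emptyset$. Assume (2), and let $\chi\in\Irr_+(B)$. By Lemma \ref{lem:derived} and Proposition \ref{prop:conv}, $V\le\ker(\chi)$. Write $\chi=\tau^G$ with $\tau\in\Irr(B_T)$. By Gallagher's theorem, $\tau$ lies over some $\hat\theta\eta$ with $\theta\in\Irr(\bar b)$ and $\eta\in\Irr(H)$. Since $\tau$ has positive height, $p\mid\eta(1)$. So $\eta(1)_p=|H|_p$ by Lemma \ref{lem:special}(4), and
\[
\chi(1)_p=|G:T|_p\,|C:V|_p\,|H|_p=|G:V|_p .
\]
Therefore $p\nmid\cod(\chi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
In a block of maximal defect, height zero means $p'$-degree. In any other block all degrees are divisible by $p$. So (2) follows from Theorem \ref{thmA} and Lemma \ref{lem:cod}(3).

For (1), we may assume that $\ker(B_0(G))=\bO_{p'}(G)$ is trivial. The ``if'' part is clear from Theorem \ref{thm:hz}(1). For the other direction, let $P$ be nonabelian. By Theorem \ref{thmA}, $V=\bO_p(G)$ is a central Sylow $p$-subgroup of $\bC_G(V)$, so $\bC_G(V)=V$. Then $B_0(G)$ is the only block of $G$, and $G$ is an $\mathcal H_p$-group.
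\end{proof}

\begin{rmk}\label{rmk:QZ}
Let $G$ be an $\mathcal H_p$-group and $P\in\Syl_p(G)$. By Corollary \ref{corD}(2), every block has maximal defect or defect zero. If $P$ is abelian, this says that $P$ is a T.I. subgroup \cite{PT91}, and such groups are listed in \cite[Corollary B]{QZ24}.

Let $P$ be nonabelian, and put $L=\bO_{p'}(G)$, $V=P\cap\bO_{p',p}(G)$ and $N=\bO^{p'}(G)$. Theorem \ref{thmA} for the principal block shows that $H=\bO^{p'}(G/LV)$ is strictly special on $V$. For any block $B$ of maximal defect it gives $\bO_p(G/\ker(B))>1$, so $L_1=[L,V]\le\ker(B)$. Suppose that $L_1>1$. As $V$ is not cyclic, some element $v\neq 1$ of $V$ fixes a nontrivial character of $L_1$. Since $L_1V\unlhd G$, a block over this character has positive, hence maximal, defect. This is a contradiction. So $V\unlhd G$, and all blocks $B$ have maximal defect.

Now $H_B(V)\le H$ is special and contains a Sylow $p$-subgroup of $H$. By Lemma \ref{lem:special}(1) it contains all of them, so $H_B(V)=H$. Thus $P$ fixes every irreducible character of $L$, and $[L,N]=1$. Then $L\cap N\le\bZ(N)\cap N'$, which forces $L\cap N=1$ by Lemma \ref{lem:special}(2). So $\bC_N(V)=V$ and $(N/V,V)$ is strictly special. These are the cases (3), (4) and (7) of \cite[Theorem A]{QZ24}.
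\end{rmk}

\end{document}
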